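# A short proof that almost all zeros of a sum of random unitary characteristic polynomials lie on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi, Hughes, Najnudel and Nikeghbali proved that a real linear combination of characteristic polynomials of independent Haar matrices in $SU(N)$ has on average $N-o(N)$ zeros on the unit circle. We give a short proof, based on an exact formula for the mean number of zeros of an auxiliary polynomial in the unit disc. The proof also improves the error term to $O(N/\sqrt{\log N})$, uniformly in the coefficients.

## 1. Introduction

Let $b_1,\dots,b_n$ be nonzero real numbers, and let $U_1,\dots,U_n$ be independent Haar-distributed matrices in $SU(N)$. Put

$$F_N(z)=\sum_{j=1}^n b_j\det(I-zU_j),$$

and let $Z_N$ be the number of distinct zeros of $F_N$ on the unit circle.

**Previous results.** Barhoumi, Hughes, Najnudel and Nikeghbali [1] proved that $\mathbb E Z_N=N-o(N)$. The error term stated in the arXiv version of their paper is $O(N(\log N)^{-1/22})$, for fixed $b_1,\dots,b_n$. I know of no other proof. They adapt the carrier wave method of Bombieri and Hejhal [2], who proved a conditional analogue for $L$-functions. See [5] for a recent refinement of that method.

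The proof in [1] shows that one summand dominates on most of a typical short arc, and then counts the sign changes of that summand. This requires tail and anti-concentration bounds on $SU(N)$, oscillation bounds for the real and imaginary parts of the logarithm, several nested exceptional sets, and a bound on small eigenvalue gaps.

**What is new.** We prove the following stronger statement.

**Theorem.** *There is an absolute constant $C$ such that, for all $N\ge3$, all $n\ge1$ and all nonzero real $b_1,\dots,b_n$,*

$$N\left(1-\frac{C\,n\log n}{\sqrt{\log N}}\right)\le \mathbb E Z_N\le N .$$

*In particular, $\mathbb EZ_N=N-o(N)$ for fixed $n$.*

Delete the last row and column of each $U_j$, and let $P$ be the corresponding linear combination of characteristic polynomials. Write $\nu(P)$ for its number of zeros in the open unit disc, counted with multiplicity. The proof has three steps.

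1. By symmetry, $\mathbb E\nu(P)$ is *exactly* $N-1$ times the probability that an explicit random linear function has a zero in the disc (§3).
2. A winding number gives $Z_N\ge N-2\nu(P)$ (§4).
3. The probability in step 1 is $O(n\log n/\sqrt{\log N})$ (§5).

The identity in step 1 is the new ingredient. It reduces the problem to independent scalar random variables. We never compare values at two points of the circle, and we need no information on eigenvalue statistics. The only limit theorem used is the classical Berry–Esseen inequality.

**Credit for the other ingredients.** Lemma 1 is due to Neretin [8, §1], and we include its short proof. Bourgade, Hughes, Nikeghbali and Yor [3] applied classical limit theorems to the same product. Step 2 is the classical winding argument behind Levinson's method [7]. The idea that one summand usually dominates, used in step 3, comes from [2] and [1].

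Below, $C$ and $c$ denote positive absolute constants that may change from line to line.

## 2. Minors of a Haar matrix

For $m\ge2$, let $\mu_m$ be the law of one coordinate of a uniform unit vector in $\mathbb C^m$. It has density $\frac{m-1}{\pi}(1-|w|^2)^{m-2}$ on the unit disc. In particular, $\mu_2$ is uniform on the disc. Write $V_{[k]}$ for the top left $k\times k$ block of a matrix $V$.

**Lemma 1.** *Let $N\ge2$ and let $V$ be Haar on $U(N)$. There are independent random variables $\xi_m\sim\mu_m$, $2\le m\le N$, such that almost surely*

$$\det(I-V_{[k]})=\prod_{m=N-k+1}^{N}(1-\xi_m),\qquad 1\le k\le N-1 .$$

*Proof.* Write

$$V=\begin{pmatrix}a&u\\ v&M\end{pmatrix},\qquad \widetilde V=M+\frac{vu}{1-a},$$

where $a\sim\mu_N$ is a scalar. Eliminating the first column of $I-V_{[k]}$ gives

$$\det(I-V_{[k]})=(1-a)\det(I-\widetilde V_{[k-1]}),$$

where an empty determinant equals $1$.

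For $x\in\mathbb C^{N-1}$ and $t=ux/(1-a)$, the matrix $V$ maps $(t,x)$ to $(t,\widetilde Vx)$. Hence $\|\widetilde Vx\|=\|x\|$, so $\widetilde V$ is unitary. Multiplying $V$ on the right by $\operatorname{diag}(1,W)$, with $W\in U(N-1)$, preserves its law and replaces $(a,\widetilde V)$ by $(a,\widetilde VW)$. So $\widetilde V$ is Haar on $U(N-1)$ and independent of $a$. Set $\xi_N=a$ and use induction. ∎

From now on $N\ge3$. Let $V_1,\dots,V_n$ be independent and Haar on $U(N)$. We may take $U_j$ to be $V_j$ with its last column divided by $\det V_j$. Indeed, this matrix lies in $SU(N)$, and its law is invariant under left multiplication by $SU(N)$. Define

$$A_j=(U_j)_{[N-1]}=(V_j)_{[N-1]},\qquad P(z)=\sum_{j=1}^n b_j\det(I-zA_j).$$

By invariance of Haar measure on $U(N)$, the joint law of the $A_j$ is unchanged by

- **(R)** multiplying them all by a fixed $\omega$ with $|\omega|=1$;
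- **(P)** conjugating them all by a fixed permutation matrix.

Let $Y_j=\det(I-(A_j)_{[N-2]})$. Lemma 1 gives

$$\det(I-A_j)=Y_j(1-\gamma_j),\qquad Y_j\overset{\text{law}}{=}\prod_{m=3}^N(1-\xi_m), \tag{1}$$

where each $\gamma_j$ is uniform on the unit disc and the $2n$ variables $Y_j,\gamma_j$ are independent. Put

$$S=\sum_{j=1}^n b_jY_j,\qquad T=\sum_{j=1}^n b_jY_j\gamma_j,$$

so that $P(1)=S-T$.

## 3. An exact formula

We use the argument principle in the following averaged form.

**Lemma 2.** *Let $Q$ be a random polynomial with bounded degree and bounded coefficients, such that $\mathbb E|Q(1)|^{-1}<\infty$. Suppose that the polynomial $Q(\omega\,\cdot)$ has the same law as $Q$ whenever $|\omega|=1$. Then almost surely $Q$ has no zero on the unit circle, and*

$$\mathbb E\,\nu(Q)=\mathbb E\,\frac{Q'(1)}{Q(1)} .$$

*Proof.* By invariance, $\int_0^{2\pi}|Q(e^{i\theta})|^{-1}d\theta$ has finite mean. A zero on the circle would make this integral infinite, so almost surely there is none. Therefore

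$$\nu(Q)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\theta}Q'(e^{i\theta})}{Q(e^{i\theta})}\,d\theta .$$

For each $\theta$, the integrand has the law of the integrable variable $Q'(1)/Q(1)$. Apply Fubini's theorem. ∎

**Proposition 3.** *Almost surely $P$ has no zero on the unit circle, and*

$$\mathbb E\,\nu(P)=(N-1)\,\mathbb P(|T|>|S|).$$

*Proof.* We apply Lemma 2 both to $P$ and to $L(z)=S-zT$. For fixed $N$ and $b_j$, both have bounded coefficients. Rotation invariance holds for $P$ by (R). It holds for $L$ because the $\gamma_j$ are independent, uniform on the disc, and independent of the $Y_j$.

Each $\mu_m$ has a bounded density, and $1/|w|$ is locally integrable in the plane. So $K_m=\sup_{w\in\mathbb C}\mathbb E|w-\xi_m|^{-1}$ is finite. We have $P(1)=L(1)=S-T$, and integrating first over $\gamma_1$ gives

$$\mathbb E|S-T|^{-1}\le K_2\,\mathbb E|b_1Y_1|^{-1}\le \frac{K_2K_3\cdots K_N}{|b_1|}<\infty .$$

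Thus Lemma 2 applies to both polynomials.

Let $A^{(k)}$ denote a matrix $A$ with its $k$th row and column removed. Differentiating the determinant one row at a time, and writing $-A_j=(I-A_j)-I$, gives

$$\frac{d}{dz}\det(I-zA_j)\Big|_{z=1}=\sum_{k=1}^{N-1}\Big(\det(I-A_j)-\det(I-A_j^{(k)})\Big).$$

Hence

$$P'(1)=\sum_{k=1}^{N-1}\big(P(1)-S_k\big),\qquad\text{where } S_k=\sum_{j=1}^n b_j\det(I-A_j^{(k)}).$$

By (P), the law of the pair $(P(1),S_k)$ does not depend on $k$. For $k=N-1$ we have $S_k=S$, so $P(1)-S_k=-T=L'(1)$. Therefore

$$\mathbb E\,\nu(P)=\mathbb E\frac{P'(1)}{P(1)}=(N-1)\,\mathbb E\frac{L'(1)}{L(1)}=(N-1)\,\mathbb E\,\nu(L).$$

Finally, $\nu(L)$ equals $1$ if $|T|>|S|$ and $0$ otherwise. ∎

## 4. From the disc to the circle

**Lemma 4.** *Almost surely, $Z_N\ge N-2\nu(P)$.*

*Proof.* Let $|z|=1$ and $\Pi=\operatorname{diag}(1,\dots,1,0)$. By linearity in the last column,

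$$\det(I-zU_j)=\det(I-zU_j\Pi)+\det(\Pi-zU_j).$$

The first term is $\det(I-zA_j)$. Since $\Pi-zU_j=-zU_j(I-\bar zU_j^*\Pi)$ and $\det U_j=1$, the second is $(-z)^N\,\overline{\det(I-zA_j)}$. The $b_j$ are real, so

$$F_N(z)=P(z)+(-z)^N\,\overline{P(z)}\qquad(|z|=1).$$

Almost surely $P$ has no zero on the circle. Then $z\mapsto(-z)^N\,\overline{P(z)}/P(z)$ is a continuous map of the circle to itself, with winding number $N-2\nu(P)$. By the intermediate value theorem applied to its argument, it takes the value $-1$ at no fewer than $N-2\nu(P)$ distinct points. These points are zeros of $F_N$. ∎

Together with Proposition 3, this gives

$$\mathbb EZ_N\ \ge\ N-2(N-1)\,\mathbb P(|T|>|S|). \tag{2}$$

## 5. One term dominates

We use the Berry–Esseen inequality [4, Ch. XVI, §5] in the following form. Let $\eta_m$ be finitely many independent centred real random variables with total variance $\sigma^2>0$. Then the distribution function of $\sigma^{-1}\sum\eta_m$ differs everywhere from the standard normal one by at most $C\sigma^{-3}\sum\mathbb E|\eta_m|^3$.

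**Lemma 5.** *For every interval $J\subset\mathbb R$ of length $|J|$,*

$$\mathbb P(\log|Y_j|\in J)\le \frac{C(1+|J|)}{\sqrt{\log N}} .$$

*Proof.* By (1), $\log|Y_j|$ has the law of $\sum_{m=3}^N\eta_m$, where the $\eta_m=\log|1-\xi_m|$ are independent. Given $|\xi_m|=r<1$, the angle $\phi=\arg\xi_m$ is uniform, and

$$\eta_m=-\sum_{k\ge1}\frac{r^k\cos k\phi}{k}.$$

So the conditional mean of $\eta_m$ is $0$, and its conditional variance is at least $r^2/2$. Its conditional third absolute moment is at most $Cr^3$. For $r\le\frac12$ this follows from $|\eta_m|\le2r$, and for $r>\frac12$ it follows from $|\sin\phi|\le|1-re^{i\phi}|\le2$.

Now $\mathbb E|\xi_m|^2=1/m$ and $\mathbb E|\xi_m|^4=2/(m(m+1))$, so $\mathbb E|\xi_m|^3\le Cm^{-3/2}$. Hence

$$\sigma^2\ge\sum_{m=3}^N\frac1{2m}\ge c\log N,\qquad \sum_{m=3}^N\mathbb E|\eta_m|^3\le C .$$

By the Berry–Esseen inequality, the probability in question is at most $|J|/\sigma+C/\sigma^3$. This gives the claim. ∎

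**Proof of the Theorem.** The coefficient of $z$ in $F_N$ is $-\sum_j b_j\operatorname{tr}U_j$. This is a nonconstant real-analytic function on the connected manifold $SU(N)^n$, so it is almost surely nonzero. Thus $F_N\not\equiv0$ and $Z_N\le N$ almost surely.

By (2), it remains to show that

$$\mathbb P(|T|>|S|)\le \frac{C\,n\log n}{\sqrt{\log N}} .$$

For $n=1$ the probability is $0$, since $|\gamma_1|<1$.

Let $n\ge2$ and put $X_j=|b_jY_j|$. Rank the indices by decreasing $X_j$, breaking ties by index. For each $j$, let $j^*$ be the highest-ranked index other than $j$. It depends only on $(Y_i)_{i\ne j}$.

Suppose that $|T|>|S|$, and let $j$ be the index ranked second. Then

$$X_{j^*}-nX_j\ \le\ |S|\ <\ |T|\ \le\ |\gamma_{j^*}|X_{j^*}+nX_j .$$

So $|T|>|S|$ implies at least one of the $n$ events

$$E_j=\left\{\frac{1-|\gamma_{j^*}|}{2n}\,X_{j^*}\le X_j\le X_{j^*}\right\}.$$

Now fix $j$ and condition on $(Y_i,\gamma_i)_{i\ne j}$, which is independent of $Y_j$. The event $E_j$ then says that $\log|Y_j|$ lies in a given interval of length

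$$\log(2n)+\log\frac1{1-|\gamma_{j^*}|}.$$

The index $j^*$ is independent of $(\gamma_1,\dots,\gamma_n)$, so $\gamma_{j^*}$ is uniform on the disc. The mean length of the interval is therefore

$$\log(2n)+\int_0^1 2r\log\frac1{1-r}\,dr=\log(2n)+\frac32 .$$

Lemma 5 gives $\mathbb P(E_j)\le C\log n/\sqrt{\log N}$. Summing over $j$ completes the proof. ∎

**Remark.** Under the usual correspondence between $N$ and the logarithm of the height $t$, the proportion $1/\sqrt{\log N}$ becomes $1/\sqrt{\log\log t}$. This is the order that Bombieri and Hejhal conjectured for the proportion of zeros of a linear combination of $L$-functions lying off the critical line (see [6, §1]). We have proved an upper bound of this order for the matrix model. We do not claim a matching lower bound.
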